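# The Complexity of Enriched μ-Calculi by Comparing Ordinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonatti, Lutz, Murano and Vardi showed that satisfiability in the μ-calculus remains ExpTime-complete when any two of inverse programs, graded modalities and nominals are added, even if numbers are written in binary. We give a short proof that treats the three logics together. Truth is certified by ordinal ranks subject to local comparisons, and these ranks are kept in the registers of a nondeterministic tree automaton with no acceptance condition. Emptiness of such an automaton reduces directly to a finite Streett game. The proof uses no alternating or two-way automata, no memoryless determinacy, and no determinization theorem.

## 1. Introduction

The *μ-calculus* [Koz83] adds least and greatest fixpoints to modal logic. Many program logics and description logics embed into it and so inherit its ExpTime decision procedure. The more expressive description logics call for three further constructs. *Inverse programs* follow edges backwards, *graded modalities* count neighbours, and *nominals* name single states.

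With all three constructs, satisfiability is undecidable. Bonatti, Lutz, Murano and Vardi [BLMV08] completed the proof that with any two it is ExpTime-complete, for binary coding of numbers.

| μ-calculus | Inverse | Graded | Nominals | Satisfiability |
|---|:-:|:-:|:-:|---|
| fully enriched | × | × | × | undecidable [BP04] |
| full graded | × | × | | ExpTime-complete [BLMV08] |
| hybrid graded | | × | × | ExpTime-complete [BLMV08] |
| full hybrid | × | | × | ExpTime-complete [SV01]; see also [BLMV08, §5.2] |

Earlier work had covered inverse programs alone [Var98], graded modalities alone [KSV02], and their combination under unary coding [CGL99]. In this paper, we prove the last three rows of the table by a single argument.

The proof in [BLMV08] translates formulas into two-way alternating graded automata on trees or forests. Memoryless determinacy turns runs into strategies and promises, annotations summarize detours, and Safra's construction excludes bad traces. The resulting graded nondeterministic automata then need an emptiness test of their own. We know of no later simplification covering the full graded and hybrid graded calculi. Hausmann and Schröder [HS24] give a streamlined treatment of the graded calculus, but without inverse programs or nominals, and it still determinizes a trace automaton. Coding the counters away and appealing to [Var98] would likewise retain determinacy, detours and determinization.

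We do not track traces of formulas. A model of a sentence carries ordinal ranks that witness its least fixpoints, and the conditions on these ranks are comparisons between adjacent states. Such a comparison can be checked equally well from either end of an edge. A one-way automaton that stores ranks in its registers therefore handles inverse programs with no extra work. It handles nominals by keeping their ranks in registers throughout, and graded modalities by generating children one at a time and keeping count.

It remains to decide whether the registers can be filled with ordinals. The values in a configuration are linearly ordered, unlike the states of a trace automaton, and this makes the question elementary. Two short lemmas reduce it to a finite Streett game. Apart from basic facts about ordinals and monotone maps, the algorithm for such games is the only result that our upper bound imports.

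Several ingredients have precedents.

- The ranks are a form of the signatures of Streett and Emerson [SE89], or of progress measures [KK91]. The unwinding follows [SV01, BLMV08]. Binary counters for graded modalities appear in [Tob01, Kaz04].
- Ordinal variables with order constraints are used in proof systems by Dam and Gurov [DG02]. Afshari et al. [AELMV25] use them for the two-way μ-calculus, and their work is the closest in spirit to our treatment of inverse programs.
- Our automata are a variant, over the ordinals, of constraint automata [ST11, DQ25]. Abstracting values by order types and studying the resulting chains is standard in that area; see also [LOS20]. Exibard, Filiot and Khalimov [EFK21] track such chains deterministically over the natural numbers.
- Section 6 resolves collisions by seniority, a device familiar from determinization [Saf88], and builds a Kleene–Brouwer order.

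Section 2 defines the logics. Section 3 introduces certificates and proves a forest model property. Section 4 defines ordinal automata and states the bound for their emptiness problem. Section 5 derives the main theorem, and Section 6 proves the emptiness bound. Section 7 concludes.

## 2. Enriched μ-calculi

A *program* $\alpha$ is an atomic program $a$ or its inverse $a^-$, with $a^{--}=a$. Formulas are given by

$$\varphi ::= \mathsf{true}\mid\mathsf{false}\mid p\mid\neg p\mid y\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\langle n,\alpha\rangle\varphi\mid[n,\alpha]\varphi\mid\mu y.\varphi\mid\nu y.\varphi,$$

where $p$ is a proposition or a nominal, $y$ is a variable, and $n\ge0$ is an integer. We call the first four forms *literals*. The *modal* formulas are the *atleast* formulas $\langle n,\alpha\rangle\varphi$ and the *allbut* formulas $[n,\alpha]\varphi$. A *sentence* has no free variables. The length $|\varphi|$ is measured with numbers in binary, and $\lambda$ stands for $\mu$ or $\nu$.

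A *Kripke structure* $K=\langle W,R,L\rangle$ has a nonempty set $W$ of states, a relation $R(a)\subseteq W\times W$ for each atomic program, and a set $L(p)\subseteq W$ for each proposition and nominal. For nominals, this set is a singleton. We let $R(a^-)$ be the converse of $R(a)$, and call $v$ an *$\alpha$-successor* of $w$ if $(w,v)\in R(\alpha)$.

Truth of sentences is defined by induction on length. Literals and Boolean connectives have their usual meaning.

- $\langle n,\alpha\rangle\chi$ holds at $w$ if $\chi$ holds at more than $n$ of the $\alpha$-successors of $w$.
- $[n,\alpha]\chi$ holds at $w$ if $\chi$ fails at no more than $n$ of them.
- For $\lambda y.\chi$, regard $y$ as a fresh proposition, and let $K_U$ be $K$ with $L(y)=U$. The map $f(U)=\{w: K_U,w\models\chi\}$ is monotone. The sentence $\mu y.\chi$ holds on its least fixpoint, and $\nu y.\chi$ on its greatest.

A sentence is *satisfiable* if it holds at some state of some structure. The *full graded* calculus forbids nominals, the *hybrid graded* calculus forbids inverse programs, and the *full hybrid* calculus allows only $n=0$.

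One condition covers all three. Let $P$ be the set of programs $\alpha$ such that $\varphi$ has a subformula of the form $\langle n,\alpha\rangle\chi$. Call $\varphi$ *safe* if it has no nominals, or if $n=0$ in each of its subformulas $[n,\alpha]\chi$ with $\alpha^-\in P$. Full graded and full hybrid sentences are clearly safe. Hybrid graded sentences are safe because they have no such subformula.

## 3. Certificates and the Forest Model Property

We first express truth by local conditions on ranks, and then unwind a ranked structure into a forest. We assume that no variable is bound twice. A *subformula* means an occurrence, that is, a node of the syntax tree.

### 3.1. Certificates

Fix a sentence $\varphi$ and a structure $K$. A *position* is a pair $(w,\psi)$ of a state and a subformula. If $\lambda y.\chi$ is a subformula, then $y$ is a *$\lambda$-variable* with *body* $\chi$. The *scope* of $y$ consists of the positions whose formula is $\chi$ or lies inside $\chi$. The *moves* between positions are:

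- from $(w,\psi_1\wedge\psi_2)$ or $(w,\psi_1\vee\psi_2)$ to each of $(w,\psi_1)$ and $(w,\psi_2)$;
- from $(w,\lambda y.\chi)$ or $(w,y)$ to $(w,\chi)$, where $\chi$ is the body of $y$;
- from $(w,\langle n,\alpha\rangle\chi)$ or $(w,[n,\alpha]\chi)$ to $(v,\chi)$, for each $\alpha$-successor $v$ of $w$.

A *ranking* is a set $Z$ of positions together with an ordinal $r_y(s)$ for each $\mu$-variable $y$ and each $s\in Z$ in the scope of $y$. A move from $s\in Z$ to $s'$ is *good* if $s'\in Z$ and, for every $\mu$-variable $y$ whose scope contains both $s$ and $s'$,

$$r_y(s')\le r_y(s),\quad\text{with strict inequality if the formula of $s$ is an occurrence of $y$.}$$

A position $(w,\psi)\in Z$ is *justified* if one of the following holds:

- $\psi$ is a literal that holds at $w$;
- $\psi$ is a conjunction, fixpoint formula or variable, and all moves from $(w,\psi)$ are good;
- $\psi$ is a disjunction, and some move is good;
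- $\psi=\langle n,\alpha\rangle\chi$, and more than $n$ moves are good;
- $\psi=[n,\alpha]\chi$, and at most $n$ moves are not good.

A *certificate* is a ranking in which every position of $Z$ is justified.

**Lemma 3.1.** *Let $\varphi$ be a sentence and $K$ a structure.*

1. *If some certificate contains $(w,\varphi)$, then $K,w\models\varphi$.*
2. *Some certificate contains $(w,\varphi)$ for all $w$ with $K,w\models\varphi$.*

*Proof.* We use induction on $|\varphi|$, for all structures at once. Literals are immediate.

Suppose the main connective is Boolean or modal. The positions $(w,\varphi)$ lie in no scope, so a move from one of them is good exactly when its target is in $Z$. A certificate for $\varphi$ thus consists of certificates for the immediate subformulas, together with some positions $(w,\varphi)$ that meet the truth condition of the connective, read with membership in $Z$ in place of truth. These conditions are monotone, so both claims follow from the induction hypothesis.

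Now let $\varphi=\lambda y.\chi$, with $K_U$ and $f$ as in Section 2. No move enters $(w,\varphi)$, and this position is justified exactly when $(w,\chi)\in Z$. We may therefore omit these positions and prove the claims with the position $(w,\chi)$ in place of $(w,\varphi)$.

(1) Given a certificate $Z$, let $U=\{v:(v,\chi)\in Z\}$. If $(v,y)\in Z$, then $v\in U$. Hence $Z$ is a certificate for $\chi$ in $K_U$, and by induction $U\subseteq f(U)$. This settles the case $\lambda=\nu$.

For $\lambda=\mu$, put $U_\beta=\{v\in U:r_y(v,\chi)<\beta\}$. The set of positions with $r_y\le\beta$ is closed under good moves, and if it contains $(v,y)$ then $v\in U_\beta$. So it is a certificate for $\chi$ in $K_{U_\beta}$, which gives $U_{\beta+1}\subseteq f(U_\beta)$. By transfinite induction, every $U_\beta$ lies in the least fixpoint of $f$. Hence so does $U$.

(2) For $\lambda=\nu$, let $U$ be the greatest fixpoint. Take a certificate for $\chi$ in $K_U$ that contains $(v,\chi)$ for all $v\in f(U)=U$. If it contains $(v,y)$, then $v\in U$, so the move to $(v,\chi)$ is good. It is therefore also a certificate for $\varphi$ in $K$.

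For $\lambda=\mu$, let $X_\beta=\bigcup_{\gamma<\beta}f(X_\gamma)$, and choose $\kappa$ such that $X_\kappa$ is the least fixpoint. For each $\beta<\kappa$, take a certificate $Z_\beta$ for $\chi$ in $K_{X_\beta}$ that contains $(v,\chi)$ for all $v\in f(X_\beta)$. Write $r^\beta_z$ for its ranks, and let $\eta$ exceed all ranks in all these certificates. On $Z=\bigcup_{\beta<\kappa}Z_\beta$, define

$$r_y(s)=\beta,\qquad r_z(s)=\eta\cdot\beta+r_z^\beta(s)\quad(z\ne y),\qquad\text{where $\beta$ is least with $s\in Z_\beta$.}$$

Let $r_y(s)=\beta$, and consider a move from $s$ to $s'$ that is good in $Z_\beta$. If $r_y(s')=\beta$, the comparisons of the other ranks are inherited from $Z_\beta$. Otherwise $r_y(s')<\beta$, and all ranks decrease strictly. So the move is good in $Z$.

This justifies $s$ unless $s=(v,y)$. In that case $v\in X_\beta$, so $(v,\chi)\in Z_\gamma$ for some $\gamma<\beta$, and the move to $(v,\chi)$ is good. Finally, $Z$ contains $(v,\chi)$ for all $v\in X_\kappa$. ∎

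### 3.2. Forest certificates

We now group the data of a ranked structure by states and pairs of states, ignoring symbols that do not occur in $\varphi$.

The *record* $\rho(w)$ of a state $w$ lists the propositions and nominals true at $w$, the subformulas $\psi$ with $(w,\psi)\in Z$, and the ranks $r_y(w,\psi)$. We say that the record *claims* these subformulas. A record consists of $O(|\varphi|)$ bits and at most $|\varphi|^2$ ordinals. It is *coherent* if all its nonmodal claims are justified, which depends on the record alone.

A *link* is a set of programs. The link from $w$ to $v$ is $\ell(w,v)=\{\alpha:(w,v)\in R(\alpha)\}$. Thus $\ell(v,w)=\ell(w,v)^-$, where the inverse is taken elementwise.

Let $M$ be the set of modal subformulas. The *contribution* of $v$ to $w$ is a vector $e(w,v)\in\{0,1\}^M$. It is $1$ at $\psi$ exactly when $\rho(w)$ claims $\psi$ and either

- $\psi=\langle n,\alpha\rangle\chi$, $\alpha\in\ell(w,v)$, and the move from $(w,\psi)$ to $(v,\chi)$ is good; or
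- $\psi=[n,\alpha]\chi$, $\alpha\in\ell(w,v)$, and that move is not good.

This vector depends only on the two records and the link, so we also write it as $e(\rho(w),\ell(w,v),\rho(v))$.

A vector $c$ of cardinals *fits* a record if $c(\psi)>n$ for each claimed $\psi=\langle n,\alpha\rangle\chi$, and $c(\psi)\le n$ for each claimed $\psi=[n,\alpha]\chi$. In these terms,

$$\text{a ranking is a certificate iff, for all $w$, $\rho(w)$ is coherent and $\textstyle\sum_v e(w,v)$ fits $\rho(w)$.}\tag{$*$}$$

Call a vector *harmless* if it is zero at all allbut formulas. Adding harmless vectors to a vector that fits a record preserves the fit.

Let $b$ be the sum of $n+1$ over all atleast subformulas $\langle n,\alpha\rangle\chi$, so that $b\le 2^{O(|\varphi|)}$. Consider a forest with at most $|\varphi|+1$ roots and at most $b$ children per node. Let $N(x)$ be the set consisting of the parent of $x$ (if any), the children of $x$, and all roots. A *forest certificate* is such a forest with records $\rho(x)$ and links $\ell(x,x')=\ell(x',x)^-$ satisfying the following conditions.

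- **(F1)** All records are coherent, and some root claims $\varphi$. Each nominal of $\varphi$ is true at exactly one node, which is a root.
- **(F2)** For every $x$, the vector $\sum_{x'\in N(x)}e(x,x')$ fits $\rho(x)$.
- **(F3)** If $x'\notin N(x)$, then $e(x,x')$ is harmless.

**Theorem 3.2.** *A safe sentence is satisfiable iff it has a forest certificate.*

*Proof.* A forest certificate describes a Kripke structure with a ranking. By (F1)–(F3) and $(*)$, this ranking is a certificate, so $\varphi$ is satisfiable by Lemma 3.1.

Conversely, let $K,w_0\models\varphi$, and take a certificate containing $(w_0,\varphi)$. Let $O$ be the set of states named by nominals of $\varphi$. For each state $w$, choose a set $S(w)$ of at most $b$ states that includes $n+1$ contributors to each formula $\langle n,\alpha\rangle\chi$ claimed at $w$.

We build a forest in which each node $x$ is a copy of a state $h(x)$ and has the same record. The roots are the states in $O\cup\{w_0\}$, each a copy of itself. A node $x$ has one child for each state of $S(h(x))$ that is neither in $O$ nor the image of the parent of $x$. Then (F1) holds.

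Let $H(x)\subseteq N(x)$ consist of the parent of $x$, its children, and the roots in $O$. Nodes outside $O$ have images outside $O$, and the parent and children of $x$ have distinct images. So $h$ is injective on $H(x)$. By the choice of children, $h(H(x))\supseteq S(h(x))$.

Define the links as follows.

- If $x'\in H(x)$ and $x\in H(x')$, let $\ell(x,x')=\ell(h(x),h(x'))$.
- If $x'\in H(x)$ but $x\notin H(x')$, which forces $x'\in O$, let $\ell(x,x')=\ell(h(x),h(x'))\cap P$, and let $\ell(x',x)$ be its inverse.
- All other links are empty.

For $x'\in H(x)$ we have $e(x,x')\le e(h(x),h(x'))$, with equality at the atleast formulas. Hence $\sum_{x'\in H(x)}e(x,x')$ fits $\rho(x)$: the lower bounds hold because $h(H(x))\supseteq S(h(x))$, and the upper bounds hold by injectivity.

Both (F2) and (F3) now follow if $e(x,x')$ is harmless for every $x'\notin H(x)$. Suppose instead that it is $1$ at $\psi=[n,\alpha]\chi$. Then $\alpha\in\ell(x,x')$, so the definition of the links gives $x\in O$ and $\alpha^-\in P$. By safety, $n=0$. But $\ell(x,x')\subseteq\ell(h(x),h(x'))$, so $e(h(x),h(x'))$ is also $1$ at $\psi$. This contradicts $(*)$ in $K$. ∎

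## 4. Ordinal automata

Fix a finite set $Q$ of states and a number $m\ge2$ of registers. A *configuration* over a linear order consists of a state and $m$ elements of the order, called its *values*. The *type* of a finite sequence of configurations specifies their states and the outcome ($<$, $=$ or $>$) of comparing any two registers in the sequence.

An *ordinal automaton* is a tuple $A=\langle Q,m,q_0,\Delta\rangle$, where $q_0\in Q$ and $\Delta$ is a set of types of sequences $(C_0,C_1,\dots,C_k)$ with $0\le k\le m$. A configuration is *initial* if its state is $q_0$ and all its values are equal. A *run* is a finite or infinite ordered tree, labelled by configurations over the ordinals, such that

- the label of the root is initial, and
- for every node, its label followed by the labels of its children has a type in $\Delta$.

There is no input and no acceptance condition. The automaton is *empty* if it has no run. Section 6 establishes the following bound.

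**Theorem 4.1.** *Emptiness of an ordinal automaton can be decided in time $\big((|Q|+|\Delta|)\,m^m\big)^{O(m)}$.*

## 5. ExpTime upper bounds for enriched μ-calculi

The automaton for $\varphi$ generates a forest certificate one child at a time, accumulating the sums in (F2).

**Theorem 5.1.** *Given a sentence $\varphi$, one can construct in time $2^{\mathrm{poly}(|\varphi|)}$ an ordinal automaton $A_\varphi$ with $O(|\varphi|^3)$ registers that has a run iff $\varphi$ has a forest certificate.*

*Proof.* Apart from those with state $q_0$, configurations represent tuples $(\bar\rho,i,\rho,c,t)$, where

- $\bar\rho=(\rho_1,\dots,\rho_k)$ lists the records of the roots, with $1\le k\le|\varphi|+1$;
- $i$ is the number of the current node if it is a root, and $0$ otherwise;
- $\rho$ is the record of the current node;
- $c\in\{0,\dots,b+|\varphi|+2\}^M$ is the sum of the contributions it has received so far;
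- $t\in\{0,\dots,b\}$ is the number of its children generated so far.

The ranks in the records are stored in $m=(|\varphi|+2)|\varphi|^2$ registers, with unused registers unconstrained. Everything else is stored in the state, so $|Q|\le2^{O(|\varphi|^2)}$. There are three kinds of transition.

**Start.** In state $q_0$, choose coherent records $\rho_1,\dots,\rho_k$ such that one of them claims $\varphi$ and each nominal is true in exactly one. Choose links $\ell_{ij}=\ell_{ji}^-$ for $1\le i,j\le k$. The successors are

$$\Big(\bar\rho,\ i,\ \rho_i,\ \sum_{j}e(\rho_i,\ell_{ij},\rho_j),\ 0\Big),\qquad i=1,\dots,k.$$

**Child.** At $(\bar\rho,i,\rho,c,t)$ with $t<b$, choose a coherent record $\rho'$ in which no nominal is true, and a link $\ell$ from the current node to the new child. For each $j\in\{1,\dots,k\}\setminus\{i\}$, choose a link $\ell_j$ from the child to root $j$ such that $e(\rho_j,\ell_j^-,\rho')$ is harmless. The two successors are

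$$\big(\bar\rho,\ i,\ \rho,\ c+e(\rho,\ell,\rho'),\ t+1\big)\quad\text{and}\quad\Big(\bar\rho,\ 0,\ \rho',\ e(\rho',\ell^-,\rho)+\sum_{j\ne i}e(\rho',\ell_j,\rho_j),\ 0\Big).$$

**Stop.** At $(\bar\rho,i,\rho,c,t)$, the automaton may stop, with no successors, if $c$ fits $\rho$.

These rules refer to ordinals only through comparisons, so they define a set $\Delta$ of types. To compute it, enumerate all sequences of at most $m+1$ configurations with values in $\{1,\dots,m(m+1)\}$, and try all choices of links. This takes time $2^{\mathrm{poly}(|\varphi|)}$.

Suppose we are given a forest certificate with roots $o_1,\dots,o_k$. For a node $x$ with children $x_1,\dots,x_d$ and $0\le t\le d$, let $C(x,t)$ be the configuration for $x$ after $t$ children. Its vector $c$ is the sum of $e(x,x')$ over $x'\in N(x)\setminus\{x_{t+1},\dots,x_d\}$. Start leads to the configurations $C(o_i,0)$. For $t<d$, Child leads from $C(x,t)$ to $C(x,t+1)$ and $C(x_{t+1},0)$. Its harmlessness requirement holds by (F3), since $x_{t+1}\notin N(o_j)$ when $o_j\ne x$. Stop applies to $C(x,d)$ by (F2). This gives a run.

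Conversely, read a run as the construction of a forest. Start creates the roots, and each use of Child creates a child of the current node. Its first successor continues with the same node, and its second begins with the child. Assign the records and links chosen by the transitions, give reversed pairs the inverse links, and leave all other links empty. Then (F1) holds.

Since $t\le b$, the processing of each node $x$ ends with Stop. At that point $c$ has counted each member of $N(x)$ exactly once, which gives (F2). Finally, suppose $x'\notin N(x)$ and $\ell(x,x')\ne\emptyset$. Then $x$ is some root $j$, and this link is the $\ell_j^-$ chosen when $x'$ was created. This gives (F3). ∎

**Theorem 5.2.** *Satisfiability is ExpTime-complete for the full graded, the hybrid graded and the full hybrid μ-calculus, with numbers coded in binary.*

*Proof.* All sentences of these logics are safe. By Theorems 3.2 and 5.1, a safe sentence $\varphi$ is satisfiable iff $A_\varphi$ has a run. By Theorem 4.1, this can be decided in time $2^{\mathrm{poly}(|\varphi|)}$. Each of the logics contains the ordinary μ-calculus, whose satisfiability problem is ExpTime-hard [FL79, Koz83]. ∎

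## 6. The Emptiness Problem for Ordinal Automata

We prove Theorem 4.1. Fix $A=\langle Q,m,q_0,\Delta\rangle$.

### 6.1. A game on types

A *Streett game* is played by Eve and Adam on a finite directed graph, with the owner of the current vertex choosing the next edge. A player who cannot move loses. The game specifies $k\geq 1$ pairs of vertex sets. Eve wins an infinite play if, for each pair, the play visits the second set infinitely often whenever it visits the first infinitely often.

**Theorem 6.1** ([PP06]). *For a Streett game with $n\ge2$ vertices and $k$ pairs, one can decide in time $(nk)^{O(k)}$ whether Eve has a winning strategy from a given vertex.*

The game $G_A$ uses pebbles numbered $1,\dots,m$. A *placement* puts exactly one pebble on each register. The *value* of a pebble is the value of its register. A round begins with a pair $(\tau,\pi)$, where $\tau$ is the type of a single configuration and $\pi$ is a placement. The first round uses the initial type and a fixed placement.

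1. Eve chooses $\delta\in\Delta$ describing a sequence $(C_0,\dots,C_k)$ in which $C_0$ has type $\tau$.
2. Adam chooses $j\in\{1,\dots,k\}$ and any placement $\pi'$. The next round begins with the type of $C_j$ and $\pi'$.

A pebble *falls* in this round if, according to $\delta$, its value in $C_j$ under $\pi'$ is smaller than its value in $C_0$ under $\pi$. It *rises* if that value is larger. Eve wins an infinite play if

$$\text{every pebble that falls infinitely often also rises infinitely often.}\tag{S}$$

With vertices $(\tau,\pi)$, $(\delta,\pi)$ and $(\delta,\pi,j,\pi')$, this is a Streett game with $m$ pairs and at most $(|Q|+|\Delta|)\,m^{O(m)}$ vertices.

### 6.2. Two lemmas on linear orders

The first lemma shows that Adam can expose an infinite descent without knowing the future. He uses the following *pebble rule* when passing from a configuration $C$ to a configuration $C'$.

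The *target* of a pebble is the register of $C'$ holding the largest value that does not exceed the pebble's value in $C$. If several registers hold that value, take the first. If there is no such value, the pebble has no target. Each targeted register receives the lowest-numbered pebble that targets it. The other pebbles fill the other registers arbitrarily.

**Lemma 6.2.** *Let $C_0,C_1,\dots$ be configurations over a linear order, with pebbles moved by the pebble rule, and suppose that (S) holds. If $d_0\ge d_1\ge\cdots$ and each $d_t$ is a value of $C_t$, then the sequence $(d_t)$ is eventually constant.*

*Proof.* Fix a time $s$. For each $t\ge s$ we choose a pebble $p_t$ whose value $g_t$ at time $t$ is at least $d_t$. Let $p_s$ be a pebble with value $d_s$. Given $p_t$, we have $g_t\ge d_t\ge d_{t+1}$, so $p_t$ has a target. Let $p_{t+1}$ be the pebble placed there. Then

$$p_{t+1}\le p_t\qquad\text{and}\qquad d_{t+1}\le g_{t+1}\le g_t.$$

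Hence $p_t$ is eventually one fixed pebble. From then on this pebble never rises, so by (S) its value is eventually a constant $g$. We have $d_t\le g\le d_s$ for all large $t$.

Each of the $m$ pebbles has at most one eventual value, so the same $g$ arises for infinitely many $s$. For this $g$, we have $g\le d_t$ for all $t$, and $d_t\le g$ for all large $t$. ∎

The second lemma will let us pass from single branches to a whole tree. Start with the one-element order $\{\infty\}$ and perform a sequence of insertions of length at most $\omega$. Each insertion puts a new element immediately below an existing one, called its *anchor*.

**Lemma 6.3.** *If the resulting linear order $D$ is not a well-order, then there is an infinite sequence $\infty=d_0>d_1>d_2>\cdots$ in which each $d_j$ is the anchor of $d_{j+1}$.*

*Proof.* Regard $D$ as a tree with root $\infty$, in which the parent of an element is its anchor. Let $I(d)$ consist of $d$ and its descendants. If $u_1,u_2,\dots$ are the children of $d$ in order of insertion, then $I(d)$ is ordered as

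$$I(u_1)<I(u_2)<\cdots<\{d\}.$$

Indeed, each insertion preserves this description, because the new element lies below its anchor and compares with every other existing element as its anchor does.

Thus $I(d)$ is well-ordered if all the $I(u_i)$ are. Since $I(\infty)=D$ is not well-ordered, we can start at $\infty$ and repeatedly pass to a child $u$ such that $I(u)$ is not well-ordered. ∎

### 6.3. Correctness of the game

**Lemma 6.4.** *The automaton $A$ has a run iff Eve has a winning strategy in $G_A$.*

*Proof.* Given a run, Eve plays the type of the transition at the current node and follows Adam to the child he chooses. The values of each pebble then form a sequence of ordinals. If this sequence rises only finitely often, it falls only finitely often. So Eve wins.

Conversely, fix a winning strategy for Eve. We build a tree in breadth-first order, together with a linear order $D$ obtained from $\{\infty\}$ by insertions. Each node $x$ gets a configuration $C_x$ over $D\setminus\{\infty\}$. It also gets a finite play that follows the strategy and ends with the type of $C_x$ and some placement.

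For the root, insert one element below $\infty$ and put it in all registers, with state $q_0$. To expand a node $x$, let $\delta$ be the strategy's next choice, and create children with the states that $\delta$ prescribes. Fill their registers as follows.

- If $\delta$ equates a register with a register of $C_x$, reuse that value.
- Group the remaining registers into classes that $\delta$ declares equal, and treat the classes in increasing order. For each class, insert a new element. Its anchor is the least value of $C_x$ that $\delta$ places above the class, or $\infty$ if there is none.

Each new element lies in the prescribed gap between the values of $C_x$, and new elements in the same gap have the prescribed order. Hence $C_x$ and the children's configurations have type $\delta$, and later insertions do not change this. For the $j$-th child, extend the play by $\delta$ and by Adam's choice of $j$ with a placement given by the pebble rule.

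We claim that the final order $D$ is a well-order. Otherwise, take $d_0>d_1>\cdots$ from Lemma 6.3. For $j\ge2$, the element $d_j$ was inserted while expanding some node $x_j$. It is the anchor of $d_{j+1}$, so it is a value at $x_{j+1}$.

A node can hold $d_j$ only if it is a child of $x_j$ or its parent holds $d_j$. Therefore $x_{j+1}$ is a proper descendant of $x_j$, and $d_j$ is a value at every node after $x_j$ on the path to $x_{j+1}$, including $x_{j+1}$.

These paths join into an infinite branch. Choosing $d_j$ along the $j$-th path gives a nonincreasing sequence of values that is not eventually constant. But the play along this branch follows Eve's winning strategy, so it satisfies (S). This contradicts Lemma 6.2, applied to the part of the branch after $x_2$.

Thus $D$ is isomorphic to an ordinal. Applying the isomorphism to all values preserves types and turns the tree into a run. ∎

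*Proof of Theorem 4.1.* By Lemma 6.4, it suffices to construct and solve $G_A$. It has $m$ pairs and at most $(|Q|+|\Delta|)\,m^{O(m)}$ vertices, so Theorem 6.1 gives the stated bound. ∎

## 7. Conclusion

One construction decides all three maximal decidable fragments in the table. It applies to unguarded formulas and to arbitrary fixpoint alternation. The restriction on the logic enters only in the last paragraph of the proof of Theorem 3.2, where it ensures that copying a neighbour of a nominal does not violate an allbut formula at that nominal. The auxiliary automata of [BLMV08] play no role, and we have neither rederived their emptiness bounds nor optimized the polynomial in our exponent.
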